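\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\begin{document}
\title{The polynomial threshold for Ramsey numbers of hedgehogs\\ and shallow relaxed $\ell$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fox asked whether $k$-uniform relaxed $\ell$-trees have polynomial size-Ramsey numbers. For two colors, Ji and Ma showed that the answer is no when $k\le2\ell-2$ and yes when $k\ge2\ell$. We find the exact threshold, for every number $q$ of colors, among relaxed $\ell$-trees of logarithmic depth, a class containing all generalized hedgehogs. Their $q$-color Ramsey and size-Ramsey numbers are polynomially bounded if and only if
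\[
k>q(\ell-1).
\]
For bounded depth, their Ramsey numbers are linear if and only if $k\ge q\ell$. For $q\ge3$, the growth for hedgehogs just below the polynomial threshold is quasipolynomial. The case of superlogarithmic depth with $q(\ell-1)<k<q\ell$ is not settled here.
\end{abstract}

\section{Introduction}
For a $k$-uniform hypergraph ($k$-graph) $\mathcal G$, the Ramsey number $R_k(\mathcal G;q)$ is the least $N$ such that every $q$-coloring of the edges of $K_N^{(k)}$ contains a monochromatic copy of $\mathcal G$. The size-Ramsey number $\widehat R_k(\mathcal G;q)$ is the least number of edges in any $k$-graph with this property. If $\mathcal G$ has no isolated vertices, then
\begin{equation}\label{eq:compare}
R_k(\mathcal G;q)/k\le\widehat R_k(\mathcal G;q)\le R_k(\mathcal G;q)^k,
\end{equation}
because $M$ edges cover at most $kM$ vertices. The upper bound holds for every $\mathcal G$.

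Size-Ramsey numbers were introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, and were first studied for hypergraphs by Dudek, La Fleur, Mubayi and R\"odl~\cite{DLMR}. A $k$-graph is a \emph{relaxed $\ell$-tree} if its edges can be ordered so that each has at most $\ell$ vertices in the union of its predecessors. When these vertices always lie in a single earlier edge, the two-color size-Ramsey number is $O(n^{\ell+1})$, where $n$ is the number of vertices~\cite{DLMR}. This led to the following question.

\begin{question}[Fox; see {\cite[Question 2.6]{DLMR}}]\label{q:fox}
For fixed $2\le\ell<k$, do $k$-uniform relaxed $\ell$-trees have polynomial size-Ramsey numbers?
\end{question}

\begin{theorem}[Ji and Ma~\cite{JM}]
For two colors, the answer is negative if $k\le2\ell-2$ and positive if $k\ge2\ell$.
\end{theorem}

We measure a relaxed tree by the number of rounds needed to build it, when many edges may be attached in each round.

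\begin{definition}
A relaxed $\ell$-tree $\mathcal T$ has \emph{depth at most $h$} if $V(\mathcal T)$ can be partitioned into $V_0,\ldots,V_h$, and every edge $e$ into an $\ell$-set $A_e$ and a \emph{spike} $Z_e$, as follows. The spikes partition $V_1\cup\dots\cup V_h$, and for every $e$ there is an $i$ with
\[
Z_e\subseteq V_i,\qquad A_e\subseteq V_0\cup\dots\cup V_{i-1}.
\]
A \emph{hedgehog} is a relaxed $\ell$-tree of depth at most one, and $V_0$ is its \emph{body}.
\end{definition}

Every $n$-vertex relaxed $\ell$-tree has depth at most $n$: let $V_j$ consist of $k-\ell$ new vertices of the $j$th edge. The \emph{standard} hedgehog has exactly one spike on each $\ell$-subset of its body.

Hedgehogs are a basic source of unexpected behavior in hypergraph Ramsey theory. Kostochka and R\"odl~\cite{KR} used them to refute the hypergraph analogue of the Burr--Erd\H{o}s conjecture. Conlon, Fox and R\"odl~\cite{CFR} showed that the standard $3$-uniform hedgehog has polynomial Ramsey number in two colors, while in four colors the Ramsey number is exponential in the size of the body. They tied the three-color case to the multicolor Erd\H{o}s--Hajnal conjecture, which Hajebi~\cite{Haj} has recently disproved. Dubroff, Gir\~ao, Hurley and Yap~\cite{DGHY} showed that standard hedgehogs with $k=2\ell-1$ have polynomial Ramsey numbers in two colors and tower-type Ramsey numbers in sufficiently many colors. For $(k,\ell,q)=(3,2,2)$, Allen, Boyadzhiyska and Pavez-Sign\'e~\cite{ABP} proved that the largest Ramsey number of an $n$-vertex hedgehog is $n^{3/2+o(1)}$. They obtained the bound $n^{O(h)}$ for depth $h$ and asked for better bounds.

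Our main result locates the transitions to superlinear and to superpolynomial growth for all $k$, $\ell$ and $q$. Throughout, $q\ge2$ and $2\le\ell<k$ are fixed, constants may depend on them, and $\log$ has base two.

\begin{theorem}\label{thm:main}
Let $h=h(n)\ge1$, and consider the $k$-uniform relaxed $\ell$-trees with at most $n$ vertices and depth at most $h$.
\begin{enumerate}
\item[\rm(a)] If $h=O(\log n)$, their $q$-color Ramsey numbers are bounded by a polynomial in $n$ if and only if $k>q(\ell-1)$. The same holds for size-Ramsey numbers.
\item[\rm(b)] If $h=O(1)$, their $q$-color Ramsey numbers are $O(n)$ if and only if $k\ge q\ell$.
\end{enumerate}
\end{theorem}

By \eqref{eq:compare}, this follows from the next two theorems.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[\rm(a)] If $k\le q(\ell-1)$, there is a hedgehog $\mathcal T$ on at most $n$ vertices with
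\[
\widehat R_k(\mathcal T;q)\ge2^{(\log n)^{1+1/q}}.
\]
Moreover, any two edges of $\mathcal T$ share at most one vertex.
\item[\rm(b)] If $k<q\ell$, there is a hedgehog $\mathcal T$ on at most $n$ vertices with $R_k(\mathcal T;q)\ge n^{1+\eta}$, where $\eta=(2\ell^2)^{-q}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that the following hold for every $h\ge1$ and every $n$-vertex $k$-uniform relaxed $\ell$-tree $\mathcal T$ of depth at most $h$.
\begin{enumerate}
\item[\rm(a)] If $k>q(\ell-1)$, then $R_k(\mathcal T;q)\le C^hn^{2q+1}$.
\item[\rm(b)] If $k\ge q\ell$, then $R_k(\mathcal T;q)\le Chn$.
\end{enumerate}
\end{theorem}

For $q=2$, Theorem~\ref{thm:upper}(a) covers the case $k=2\ell-1$ left open in~\cite{JM}, for every $\ell$, provided the depth is logarithmic. It also replaces the bound $n^{O(h)}$ of~\cite{ABP} by $C^hn^5$. With no restriction on depth, the $q$-color version of Question~\ref{q:fox} has a negative answer for $k\le q(\ell-1)$ and a positive answer for $k\ge q\ell$. Between these ranges we do not settle it for trees of superlogarithmic depth.

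In two colors, the growth for hedgehogs jumps from polynomial to at least $2^{\Omega(\sqrt n)}$ as soon as $k$ falls below the threshold~\cite{JM}. With more colors there is an intermediate range.

\begin{theorem}\label{thm:quasi}
Suppose that $k\ge q(\ell-2)+s$ for a positive integer $s$ with $\binom s2\ge q$. Then every hedgehog $\mathcal T$ on at most $n$ vertices satisfies $R_k(\mathcal T;q)\le2^{(\log n)^{O(1)}}$. In particular, this holds when $q\ge3$ and $k=q(\ell-1)$.
\end{theorem}

The two thresholds have a simple meaning. A family of $q$ sets of size $\ell$ spans $q\ell$ vertices if it is a matching, and $q(\ell-1)+1$ vertices if it is a loose tree. If it spans fewer vertices than a loose tree, it contains a cycle. In a coloring with no monochromatic hedgehog, each color has many $\ell$-sets with few extensions in that color, and one such set for each color can rarely be fitted into a common $k$-set. We show that, at polynomial cost, matchings and trees of these sets can be forced but cycles cannot.

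For Theorem~\ref{thm:lower}(a) we construct $q$ graphs with very small independence numbers and no rainbow cycle. The construction is an instance of Hajebi's lexicographic amplification~\cite{Haj}, and follows the scheme of Gishboliner, Hajebi and Li~\cite{GHL}. We give a self-contained proof, and claim no novelty for the method or for the case $(k,\ell,q)=(3,2,3)$. Theorem~\ref{thm:lower}(b) extends the construction of~\cite{ABP}. For Theorem~\ref{thm:upper}(a) we extend a vertex-coloring argument of~\cite{CFR} to $q$ colors and apply it at many scales. Each edge of $\mathcal T$ is then assigned a scale according to a weighted count of its descendants, which avoids losing a power of $n$ in each round. Theorem~\ref{thm:upper}(b) extends the additive deletion argument of~\cite{JM}.

Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:quasi} are proved in Sections~2, 3 and~4. Section~5 discusses what remains open.

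\section{Proof of Theorem \ref{thm:lower}}
We begin with two lemmas. Given an integer $s\ge1$, put
\[
b=(4s)^2,\qquad D=b^{qs}.
\]
Let $\Omega=[b]^{\mathbb N}$ be the set of infinite strings over $[b]$, with positions numbered from $1$. We write $\mu$ for the uniform product measure on any power of $\Omega$. For distinct $x,y\in\Omega$, let $\delta(x,y)$ be the first position at which they differ. For $c\in[q]$, let $G_c$ be the graph on $\Omega^s$ in which $x$ and $y$ are adjacent if
\[
x_j\ne y_j\quad\text{and}\quad\delta(x_j,y_j)\equiv c\pmod q\qquad\text{for every }j\in[s].
\]
The point of the first lemma is that the exponent $5q$ does not depend on $s$.

\begin{lemma}\label{lem:containers}
For each $c\in[q]$ there is a family of at most $2^{D^{5q}}$ subsets of $\Omega^s$, each of measure less than $1/D$, such that every independent set of $G_c$ lies in one of them.
\end{lemma}

\begin{proof}
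We first show that every measurable $X\subseteq\Omega^s$ with $\mu(X)\ge1/D$ has subsets $X_1,X_2$, each of measure at least $D^{-5q}$, that are completely joined in $G_c$.

A \emph{box} is a subset of $\Omega^s$ obtained by prescribing, in each coordinate $j$, a prefix of some length $r_j\equiv c-1\pmod q$. Put $\varepsilon=1/(2q)$, and for a box $B$ define
\[
\Phi(B)=\frac{\mu(X\cap B)}{\mu(B)^{1-\varepsilon}}\le\mu(B)^\varepsilon.
\]
The boxes with all $r_j=c-1$ partition $\Omega^s$ and have measure at least $1/D$. The set $X$ has density at least $1/D$ in one of them, and this box has $\Phi\ge D^{-2}$. Only finitely many boxes have $\Phi\ge D^{-2}$, so we may choose a box $B$ maximizing $\Phi$. Since $\mu(B)\ge\Phi(B)^{1/\varepsilon}$,
\[
\mu(X\cap B)=\Phi(B)\mu(B)^{1-\varepsilon}\ge\Phi(B)^{1/\varepsilon}\ge D^{-4q}.
\]

Let $r_1,\ldots,r_s$ be the prefix lengths of $B$. Choose a uniformly random point $x\in X\cap B$, and let $y_j$ be the digit of $x_j$ in position $r_j+1$. For $a\in[b]$, the part of $B$ on which this digit equals $a$ is a union of $b^{q-1}$ boxes of measure $b^{-q}\mu(B)$. The maximality of $\Phi(B)$ therefore gives
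\[
\Pr(y_j=a)\le b^{q-1}b^{-q(1-\varepsilon)}=b^{-1/2}=\frac1{4s}.
\]
Thus two independent copies of $y=(y_1,\ldots,y_s)$ agree in some coordinate with probability at most $1/4$. Call a value of $y$ \emph{rare} if its probability is less than $b^{-s}/4$. Each copy is rare with probability at most $1/4$. Hence there are two values that are not rare and differ in every coordinate. Let $X_1$ and $X_2$ be the corresponding parts of $X\cap B$. Each has measure at least $D^{-4q}b^{-s}/4\ge D^{-5q}$. They are completely joined, because $r_j+1\equiv c\pmod q$ for all $j$.

Now start with $X=\Omega^s$. As long as $\mu(X)\ge1/D$, branch into $X\setminus X_1$ and $X\setminus X_2$. Every independent subset of $X$ lies in one of these two sets. Each branch ends after at most $D^{5q}$ steps, and the final sets form the required family.
\end{proof}

Let $\Gamma_1,\ldots,\Gamma_q$ be graphs on a common vertex set. A \emph{rainbow cycle} consists of distinct vertices $x^1,\ldots,x^p$ and distinct indices $c_1,\ldots,c_p$, where $p\ge2$, such that $x^jx^{j+1}\in E(\Gamma_{c_j})$ for all $j$, with $x^{p+1}=x^1$.

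\begin{lemma}\label{lem:rainbow}
Let $m\ge1$, $s=m^{q-1}$ and $D=(4s)^{2qs}$. There are graphs $\Gamma_1,\ldots,\Gamma_q$ on a common set of $D^m$ vertices with no rainbow cycle, each having independence number less than $D^{6q}$.
\end{lemma}

\begin{proof}
We first define the graphs on $\Omega^{[m]^q}$. For $c\in[q]$ and $a\in[m]$, the \emph{slice}
\[
I_{c,a}=\{i\in[m]^q:i_c=a\}
\]
has $s$ elements. Join two points in $\Gamma_c$ if, for some $a\in[m]$, their restrictions to $I_{c,a}$ are adjacent in $G_c$.

Suppose that there is a rainbow cycle, and that its $j$th edge is witnessed by the slice $I_{c_j,a_j}$. As the $c_j$ are distinct, these slices have a common element $i$. The numbers $\delta(x^j_i,x^{j+1}_i)$ are distinct modulo $q$, so their minimum $\delta_0$ is attained exactly once. The digit of $x^j_i$ in position $\delta_0$ then changes exactly once as we go around the cycle, which is impossible.

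Put $P=D^{5q}$. For fixed $c$, the slices $I_{c,1},\ldots,I_{c,m}$ partition $[m]^q$, and an independent set of $\Gamma_c$ projects on each of them to an independent set of $G_c$. By Lemma~\ref{lem:containers}, it lies in one of at most $2^{mP}$ product sets, each of measure less than $D^{-m}$.

Sample $N=D^m$ points independently. They are almost surely distinct. A given product set contains at least $\alpha=4mP$ of them with probability at most $\binom N\alpha N^{-\alpha}\le1/\alpha!$. Since $q2^{mP}<\alpha!$, there is a sample on which every $\Gamma_c$ has independence number less than $\alpha\le D^{6q}$.
\end{proof}

We also use the Erd\H{o}s--Szekeres bound~\cite{ES}: a graph on $\alpha^{\ell-1}$ vertices with no independent set of size $\alpha$ contains an $\ell$-clique.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $m$ be large, and take the graphs of Lemma~\ref{lem:rainbow} on the vertex set $[N]$, where $N=D^m$. We claim that no $k$-set $Q$ contains an $\ell$-clique $A_c$ of $\Gamma_c$ for every $c\in[q]$. Otherwise, consider the bipartite graph between $[q]$ and $Q$ that joins $c$ to the vertices of $A_c$. It has $q\ell$ edges and $q+k\le q\ell$ vertices. It therefore contains a cycle, and this gives a rainbow cycle.

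Give each $k$-set a color $c$ such that it contains no $\ell$-clique of $\Gamma_c$. Then an $\ell$-clique of $\Gamma_c$ lies in no edge of color $c$. On the other hand, every set of $a=D^{6q\ell}$ vertices contains such a clique for every $c$.

We now construct $\mathcal T$. Put $t=a^{\ell+6}$, so that $t\le N$ for large $m$. Let $\mathcal P$ be a maximal family of $a$-subsets of $[t]$, any two of which share at most one point. Every $a$-subset shares a pair with a member of $\mathcal P$. Hence $\binom ta\le|\mathcal P|\binom a2\binom{t-2}{a-2}$, which gives $|\mathcal P|\ge t^2/a^4$.

Choose a uniformly random $\ell$-subset of each member of $\mathcal P$, independently. Fix $c\in[q]$ and an injection $[t]\to[N]$. The probability that no chosen set is mapped to a clique of $\Gamma_c$ is at most
\[
\exp(-|\mathcal P|/a^\ell)\le\exp(-ta^2).
\]
As $\ln N\le a$, we have $qN^t\exp(-ta^2)<1$. We may thus fix the chosen sets so that, for every $c$ and every injection, one of them is mapped to a clique of $\Gamma_c$.

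Attach one spike to each chosen set and discard isolated vertices. In the resulting hedgehog $\mathcal T$, any two edges share at most one vertex. An embedding of its body extends to an injection of $[t]$, so our coloring contains no monochromatic copy of $\mathcal T$. By \eqref{eq:compare},
\[
\widehat R_k(\mathcal T;q)\ge D^m/k,\qquad\text{while}\qquad|V(\mathcal T)|\le kt^2\le D^{C_0},
\]
where $C_0=13q\ell(\ell+6)$.

Given $n$, choose the largest $m$ for which $D^{C_0}\le n$. Since $\log D=\Theta(m^{q-1}\log m)$, we have
\[
\log D=\Theta(\log n),\qquad m=\Theta\Bigl(\Bigl(\frac{\log n}{\log\log n}\Bigr)^{1/(q-1)}\Bigr).
\]
Thus $m\log D-\log k\ge(\log n)^{1+1/q}$ for all sufficiently large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Put $\beta=2\ell^2$, $N=\lfloor n^{1+\eta}\rfloor$ and $p_c=N^{-\beta^{-c}}$ for $0\le c\le q$. Independently, give each pair in $[N]$ at most one label, choosing $c\in[q]$ with probability $p_c$. Let $\Gamma_c$ be the graph of pairs with label $c$. By Chernoff's inequality and a union bound, we may assume that each $\Gamma_c$ has maximum degree at most $2p_cN$ and no independent set of size $\alpha_c=\lceil3p_c^{-1}\ln N\rceil$.

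Let $Q$ be a $k$-set. An $\ell$-clique $A\subseteq Q$ of $\Gamma_c$ is \emph{exposed in $Q$} if it meets no pair in $Q$ whose label is less than $c$. Exposed cliques with different labels are disjoint, since every vertex of the clique with the smaller label lies in a pair with that label. As $k<q\ell$, there is a $c$ such that no clique of $\Gamma_c$ is exposed in $Q$. Give $Q$ such a color $c$.

Put $t_c=\alpha_c^{\ell-1}$ and $m_c=\lceil2q\ell p_{c-1}N\rceil$. The body of $\mathcal T$ is the disjoint union of sets $W_1,\ldots,W_q$ with $|W_c|=t_c$, and each $\ell$-subset of $W_c$ carries $m_c$ spikes. We have
\[
t_c^\ell m_c\le N^{1-\beta^{1-c}+\ell(\ell-1)\beta^{-c}+o(1)}=N^{1-(\ell^2+\ell)\beta^{-c}+o(1)}.
\]
Hence $|V(\mathcal T)|\le N^{1-\eta}\le n$ for large $n$.

Suppose that $\mathcal T$ has a copy in color $c$. The image of $W_c$ contains an $\ell$-clique $A$ of $\Gamma_c$, and $A$ is not exposed in any of the $m_c$ edges attached to it. All pairs inside $A$ have label $c$, so each of these $m_c$ disjoint spikes contains a vertex joined to $A$ by a smaller label. There are at most $2\ell(c-1)p_{c-1}N<m_c$ such vertices, a contradiction. Thus $R_k(\mathcal T;q)>N$.
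\end{proof}

\section{Proof of Theorem \ref{thm:upper}}
Throughout this section, $K=qk+k^2+1$. Given a coloring of the $k$-subsets of a set $U$, a \emph{$c$-extension} of an $\ell$-set $A$ in $U$ is a $(k-\ell)$-set $Z\subseteq U\setminus A$ such that $A\cup Z$ has color $c$.

A later edge may use several vertices of one spike, so we need freedom in choosing each of them. For $\mathcal F\subseteq U^d$, define the \emph{section}
\[
\mathcal F(x_1,\ldots,x_j)=\{(x_{j+1},\ldots,x_d):(x_1,\ldots,x_d)\in\mathcal F\}.
\]
Let $t$ be a positive integer. When $d=0$, call $\mathcal F$ \emph{$t$-large} if it is nonempty. When $d\ge1$, call it \emph{$t$-large} if $\mathcal F(x)$ is $t$-large for at least $t$ vertices $x$. A family that is not $t$-large is \emph{$t$-small}. We identify a family of sets with the family of all their orderings. A random tuple is \emph{$M$-spread} if each entry, conditioned on the preceding entries, takes any given value with probability at most $1/M$.

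\begin{observation}\label{ob:spread}
Every $M$-large family supports an $M$-spread random tuple. An $M$-spread $d$-tuple lies in a given $t$-small family with probability at most $dt/M$.
\end{observation}

For the first statement, choose each entry uniformly among those that keep the section $M$-large. For the second, if the tuple lies in the family, then some entry turns a $t$-small section into a $t$-large one. At each step fewer than $t$ values do so.

\begin{lemma}\label{lem:star}
Let $k>q(\ell-1)$, let $|U|\ge Kt$, and fix a $q$-coloring of $\binom Uk$. Let $\mathcal B^c$ be the family of $\ell$-subsets of $U$ whose $c$-extensions in $U$ form a $t$-small family. Then there are a color $c$ and a set $U'\subseteq U$ with $|U'|\ge|U|/q$ such that $\mathcal B^c(u)$ is $Kt$-small for every $u\in U'$.
\end{lemma}

\begin{proof}
It suffices to find a suitable color for each $u\in U$. Suppose that $\mathcal B^c(u)$ is $Kt$-large for every $c$. Choose independent $Kt$-spread tuples $B_c\in\mathcal B^c(u)$ for $c\in[q]$. Independently, choose a tuple $B_0$ of $k-1-q(\ell-1)$ independent uniform vertices of $U$. Any concatenation of some of these tuples is $Kt$-spread. In particular, the probability that $u$ and the $k-1$ chosen entries are not all distinct is at most $k^2/K$.

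Fix $c\in[q]$ and condition on $B_c$. The remaining $k-\ell$ entries form a $Kt$-spread tuple. By Observation~\ref{ob:spread}, they form a $c$-extension of $\{u\}\cup B_c$ with probability at most $k/K$. Since $k^2+qk<K$, with positive probability we obtain a $k$-set that has none of the $q$ colors, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Call an edge $f$ a \emph{child} of an edge $e$ if $A_f\cap Z_e\ne\varnothing$. Add a symbol $*$, put $Z_*=V_0$, and declare every edge to be a child of $*$. For $e\in E(\mathcal T)\cup\{*\}$, define recursively
\[
w(e)=q+2qK\sum_{f\text{ child of }e}w(f),\qquad\rho(e)=\lceil\log_qw(e)\rceil.
\]
Then $\rho(e)>\rho(f)\ge1$ whenever $f$ is a child of $e$.

A chain of successive children starting at $*$ has at most $h$ steps. There are at most $n$ edges, and each has at most $\ell+1$ parents, so at most $n(\ell+1)^j$ such chains have $j$ steps. Expanding the recursion gives
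\[
w(*)\le qn\sum_{j=0}^h\bigl(2qK(\ell+1)\bigr)^j.
\]
Thus $r=\rho(*)$ satisfies $q^r\le C_1^hn$ for a constant $C_1$. Set
\[
L=qr,\qquad t_i=2nq^i\quad(1\le i\le L),\qquad N=Kt_Lq^L.
\]
Then $N=2Kn(q^r)^{2q}\le C^hn^{2q+1}$ for a suitable constant $C$.

Fix a $q$-coloring of $K_N^{(k)}$, with vertex set $U_0$. For $i=1,\ldots,L$, apply Lemma~\ref{lem:star} to $U_{i-1}$ with $t=t_i$. This gives a color $c_i$, a family $\mathcal B_i=\mathcal B^{c_i}$ and a set $U_i\subseteq U_{i-1}$. Every $U_i$ has at least $Nq^{-i}\ge Kt_L$ vertices, so the lemma applies at each stage. Some color $c$ occurs at $r$ stages $a_1<\dots<a_r$. Assign to $e$ the stage $\sigma(e)=a_{\rho(e)}$.

If $f$ is a child of $e$, then $\sigma(e)-\sigma(f)\ge\rho(e)-\rho(f)\ge1$, and hence
\[
t_{\sigma(f)}\le q^{\rho(f)-\rho(e)}t_{\sigma(e)}\le\frac{qw(f)}{w(e)}\,t_{\sigma(e)}.
\]
Summing over the children of $e$ and using $n\le t_{\sigma(e)}/2$, we obtain
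\begin{equation}\label{eq:budget}
n+K\sum_{f\text{ child of }e}t_{\sigma(f)}\le t_{\sigma(e)}.
\end{equation}

We embed $\mathcal T$ one vertex at a time. We start with $Z_*$, continue with the spikes in $V_1$ one after another, then those in $V_2$, and so on. We keep the map injective and maintain two conditions.
\begin{enumerate}
\item[(i)] The vertices of $Z_e$ are mapped into $U_{\sigma(e)-1}$.
\item[(ii)] If the embedded vertices of $A_f$ have images $x_1,\ldots,x_j$, in order of embedding, and $j\ge1$, then $\mathcal B_{\sigma(f)}(x_1,\ldots,x_j)$ is $Kt_{\sigma(f)}$-small.
\end{enumerate}
Each vertex of $A_f$ lies in $Z_e$ for some parent $e$ of $f$, so by (i) it is mapped into $U_{\sigma(e)-1}\subseteq U_{\sigma(f)}$. Lemma~\ref{lem:star} therefore gives (ii) for $j=1$, whatever the image of the first vertex is. For each later vertex of $A_f$, the definition of smallness shows that (ii) excludes fewer than $Kt_{\sigma(f)}$ images. By \eqref{eq:budget}, injectivity and (ii) together exclude fewer than $t_{\sigma(e)}$ images for a vertex of $Z_e$.

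It remains to provide $t_{\sigma(e)}$ candidates for each such vertex. For $e=*$, all of $U_{\sigma(*)-1}$ is available. Now let $e$ be an edge. When we reach $Z_e$, the set $A_e$ has been embedded, and (ii) with $j=\ell$ says that its image is not in $\mathcal B_{\sigma(e)}$. Its $c$-extensions in $U_{\sigma(e)-1}$ thus form a $t_{\sigma(e)}$-large family. We embed the vertices of $Z_e$ so that the section of this family remains $t_{\sigma(e)}$-large. This leaves at least $t_{\sigma(e)}$ candidates at every step, and at the end $e$ is mapped to an edge of color $c$. Hence the whole of $\mathcal T$ embeds in color $c$.
\end{proof}

For part (b), call an $\ell$-set $A\subseteq U$ \emph{$c$-blocked in $U$} if some set $F_c(A)$ of at most $n$ vertices meets all its $c$-extensions in $U$.

\begin{lemma}\label{lem:matching}
Let $k\ge q\ell$ and $|U|\ge Kn$. For every $q$-coloring of $\binom Uk$, there are a color $c$ and a set of at most $\ell Kn$ vertices that meets every $\ell$-set that is $c$-blocked in $U$.
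\end{lemma}

\begin{proof}
If not, then maximal matchings provide $Kn$ disjoint $c$-blocked sets for each $c$. Choose one of them, $A_c$, uniformly at random for each $c$, and choose $k-q\ell$ further uniform vertices, all independently. Each of these at most $k$ pieces contains a given vertex with probability at most $1/(Kn)$. So the pieces fail to be disjoint with probability at most $k^2/K$. Given $A_c$, the other pieces meet $F_c(A_c)$ with probability at most $k/K$. As before, with positive probability their union is a $k$-set with no color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Start with a set $U_0$ of $(qh\ell+1)Kn$ vertices. Apply Lemma~\ref{lem:matching} $qh$ times, each time deleting the set it provides. We obtain sets $U_0\supseteq\dots\supseteq U_{qh}$ of size at least $Kn$, and colors $c_i$ such that no $\ell$-subset of $U_i$ is $c_i$-blocked in $U_{i-1}$. Some color $c$ occurs at $h$ stages $a_1>\dots>a_h$.

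Embed $V_0$ in $U_{a_1}$. Suppose that $V_0\cup\dots\cup V_{i-1}$ has been embedded in $U_{a_i}$. For each spike $Z_e\subseteq V_i$ in turn, the image of $A_e$ has a $c$-extension in $U_{a_i-1}$ avoiding all used vertices, and we map $Z_e$ to it. Since $U_{a_i-1}\subseteq U_{a_{i+1}}$ for $i<h$, the process continues until $\mathcal T$ is embedded.
\end{proof}

\section{Proof of Theorem \ref{thm:quasi}}
We use the multicolor form of a theorem of Erd\H{o}s and Hajnal.

\begin{lemma}[\cite{EH}]\label{lem:EH}
For all $p$ and $s$ there is a $\gamma>0$ such that the following holds for sufficiently large $M$. Let the pairs of an $M$-set be labeled from a set $\Lambda$ of at most $p$ labels. Then either every $\Lambda$-labeling of the pairs of $K_s$ appears, or some label of $\Lambda$ is absent from a subset of size at least $2^{\gamma\sqrt{\log M}}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
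We may assume that $n$ is large. Consider a $q$-coloring of $K_N^{(k)}$ with no monochromatic $\mathcal T$, and define blocked sets relative to $U=[N]$. For every $c$, each set of $n$ vertices contains a $c$-blocked set. Otherwise we could place the body there and add the spikes greedily.

Let $M=\lceil2^{(\log n)^C}\rceil$ for a large constant $C$. We may assume that $N\ge M$. Fix an $M$-set $W$, and label each of its pairs by the set of colors $c$ for which the pair lies in a $c$-blocked subset of $W$. Apply Lemma~\ref{lem:EH} repeatedly, taking $\Lambda$ to be the set of labels present on the current set. A label can be lost at most $2^q$ times. So, if $C$ is large enough, we reach a set $W'\subseteq W$ with $|W'|\ge n$ that contains every labeling of $K_s$ by the labels present on $W'$.

Each color belongs to one of these labels. As $\binom s2\ge q$, some $s$-subset of $W'$ contains, for every $c$, a pair whose label includes $c$. Extend these $q$ pairs to blocked subsets of $W$. Their union has at most $s+q(\ell-2)\le k$ vertices. Hence $W$ contains a $k$-set $Q$ with a $c$-blocked subset $A_c$ for every $c$.

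Since this holds for every $W$, there are at least $\binom Nk/\binom Mk\ge(N/M)^k$ such $k$-sets. On the other hand, if $Q$ has color $c$, then $Q\setminus A_c$ meets $F_c(A_c)$. So there are at most $q\cdot N^\ell\cdot n\cdot N^{k-\ell-1}$ of them. It follows that $N\le qnM^k$. The last assertion of the theorem is the case $s=q$.
\end{proof}

\section{Concluding remarks}
For $\ell=2$, the largest $q$-color Ramsey number of a $k$-uniform hedgehog on at most $n$ vertices passes through four ranges as $q$ increases.
\[
\begin{array}{ll}
q\le k/2&\text{linear},\\[2pt]
k/2<q<k&\text{between }n^{1+\eta}\text{ and }O(n^{2q+1}),\\[2pt]
k\le q\le\binom k2&\text{superpolynomial, and at most }2^{(\log n)^{O(1)}},\\[2pt]
q>\binom k2&\text{at least }2^{\Omega(\sqrt n)}.
\end{array}
\]
The first three lines follow from Theorems~\ref{thm:lower}--\ref{thm:quasi}. The last is the argument of~\cite{CFR}. Label the pairs of $2^{\Omega(t)}$ points at random so that every $t$-set contains all $q$ labels, and give each $k$-set a color missing from its pairs. This coloring has no monochromatic standard hedgehog with a body of size $t$. For $\ell\ge3$, we have not determined where the quasipolynomial range ends.

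The main remaining problem is to remove the factor $C^h$ from Theorem~\ref{thm:upper}(a). Our proof loses a constant factor in each round, both in the size of the available vertex set and in the number of extensions. Removing these losses would show that $k>q(\ell-1)$ is the threshold for all relaxed $\ell$-trees, and would complete the answer to Question~\ref{q:fox}.

\end{document}
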